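\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\D}{\mathscr{D}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\V}[1]{\vec{#1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\BMOWU}{\mathrm{BMO}_{W,U}^p}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}

\title[Commutators with two matrix weights]{A short proof of the two matrix weighted commutator theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Isralowitz's theorem that the commutator of a Riesz transform with a matrix function is bounded between two matrix A${}_p$ weighted spaces exactly when that function lies in the associated two matrix weighted BMO space. Sufficiency comes from one Calder\'on--Zygmund stopping time lemma, applied first to the symbol and then to the commutator. Necessity comes from a pointwise median inequality. Only classical scalar results are quoted. In particular, we use neither matrix weighted Littlewood--Paley theory nor the boundedness of singular integrals on matrix weighted spaces.
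\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$ and write $m_I$ for the average over a cube $I\subseteq\Rd$. A positive function $\mu$ is a scalar A${}_p$ weight when
\begin{equation*}
\sup_I\,(m_I\mu)\,(m_I\mu^{1-p'})^{p-1}<\infty .
\end{equation*}
For two such weights $\mu,\lambda$ on the line, Bloom \cite{B} showed that the commutator of the Hilbert transform with a function $b$ is bounded from $L^p(\mu)$ to $L^p(\lambda)$ precisely when $\int_I|b-m_Ib|\leq C\int_I(\mu/\lambda)^{1/p}$ for all intervals $I$. Holmes, Lacey and Wick \cite{HLW} carried this over to higher dimensions.

Our subject is the matrix version of Bloom's theorem. A matrix weight is a measurable $n\times n$ matrix function $W$ on $\Rd$ that is positive definite a.e. It defines the norm $\|\V f\|_{L^p(W)}=\|W^{1/p}\V f\|_{L^p}$ on $\mathbb C^n$ valued functions, and it is a matrix A${}_p$ weight (in the formulation of \cite{R}) when
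\begin{equation}\label{Ap}
[W]_{\mathrm A_p}=\sup_I\frac1{|I|}\int_I\left(\frac1{|I|}\int_I\|W^{\frac1p}(x)W^{-\frac1p}(y)\|^{p'}\,dy\right)^{\frac p{p'}}dx<\infty .
\end{equation}
Given matrix A${}_p$ weights $W,U$, a locally integrable $n\times n$ matrix function $B$, and $\epsilon\geq0$, put
\begin{equation*}
\|B\|_{\epsilon}=\sup_I\left(\frac1{|I|}\int_I\|(m_IW^{\frac1p})(B(x)-m_IB)(m_IU^{\frac1p})^{-1}\|^{1+\epsilon}\,dx\right)^{\frac1{1+\epsilon}} .
\end{equation*}
The space $\BMOWU$ of \cite{I} consists of those $B$ with $\|B\|_\epsilon<\infty$ for some $\epsilon>0$.

Let $R$ be one of the Riesz transforms, with kernel $K(x)=c_d\,x_j|x|^{-d-1}$, acting componentwise. If $\V f$ is bounded with compact support, then $B\V f\in L^1$, so $[R,B]\V f=R(B\V f)-BR\V f$ is defined a.e. Such functions are dense in $L^p(U)$, and boundedness of $[R,B]$ refers, as usual, to an estimate on this class. We will prove the main theorem of \cite{I} in the following form.

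\begin{thm}\label{Main}
Let $1<p<\infty$, let $W$ and $U$ be matrix A${}_p$ weights, let $B$ be a locally integrable matrix function, and let $R$ be any one Riesz transform. Then $[R,B]$ is bounded from $L^p(U)$ to $L^p(W)$ if and only if $B\in\BMOWU$. Moreover, there is $\epsilon>0$ such that
\begin{equation}\label{MainEst}
\|B\|_0\leq\|B\|_\epsilon\lesssim\|[R,B]\|_{L^p(U)\to L^p(W)}\lesssim\|B\|_0 .
\end{equation}
\end{thm}

\noindent Here and below, $\epsilon$ and the implied constants depend only on $d$, $n$, $p$, $[W]_{\mathrm A_p}$ and $[U]_{\mathrm A_p}$. We do not track this dependence.

The proof in \cite{I}, which builds on \cite{IKP}, represents $R$ by Haar shifts and estimates paraproducts through the matrix weighted Triebel--Lizorkin imbedding theorem of \cite{NT,V}. Its necessity part uses Janson's Fourier series argument \cite{J}. The shortest route to Theorem \ref{Main} that we know of in the literature combines two later papers. For sufficiency, Isralowitz, Pott and Treil \cite{IPT} place $W$, $U$ and $B$ in a $2n\times2n$ block weight and apply the one weight theorem for singular integrals \cite{G,NT,V} to it. This step is brief, but to pass from $\BMOWU$ to the A${}_p$ condition for the block weight they need a matrix weighted John--Nirenberg theorem. Its proof again uses the Triebel--Lizorkin imbedding, together with a Carleson imbedding and an extrapolation of inverse H\"older inequalities (see also \cite{IRS}). For necessity, Li, Liang, Shen and Wick \cite{LLSW} apply a complex median lemma to matrix entries and then invoke the same John--Nirenberg theorem. These two papers cover many more operators than the Riesz transforms.

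That route rests on two substantial matrix weighted theorems, the one weight theorem and the Triebel--Lizorkin imbedding. The proof below needs neither of them, and it has no Haar expansions, convex bodies or block weights. On each stopping cube we replace $W^{1/p}$ and $U^{1/p}$ by their averages. These constant matrices commute with $R$ and with averaging, so what remains is an unweighted estimate, multiplied by a scalar function that is controlled in $L^q$ for some $q>p$. Lemma \ref{Stop} sums estimates of this form. Applied to $B-m_IB$ it gives the John--Nirenberg inequality, and applied to $[R,B](\chi_{5I}\V f)$ it gives sufficiency.

Let us say where the ingredients come from. Lemma \ref{Weights} is known: it combines the reverse H\"older estimates of \cite{CG,G} with the comparison between averages and reducing operators in \cite{IKP}, and we include a direct proof. Trading matrix weights for scalar maximal functions by means of such estimates also goes back to \cite{CG,G}. Lemma \ref{Stop} is a variant of the operator-free sparse domination of Lerner, Lorist and Ombrosi \cite{LLO}, with an extra factor that carries the weight. The localization of $R$ is Lerner's \cite{L}, and its use for commutators follows \cite{LOR1}. A sparse proof of the scalar weighted John--Nirenberg inequality is in \cite{DHLWY}. Our necessity proof is the median method of \cite{LOR2,H}, applied to matrix entries as in \cite{LLSW}. Since $K$ is real, ordinary medians suffice, and the resulting pointwise bound gives the exponent $1+\epsilon$ at once. Thus the contribution of this paper is the proof of sufficiency, including that of Proposition \ref{JN}, rather than any of the statements.

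We end the introduction with notation and the results that we quote. We abbreviate
\begin{equation*}
w=W^{\frac1p},\qquad u=U^{\frac1p},\qquad w_I=m_Iw,\qquad u_I=m_Iu,\qquad B_I=m_IB .
\end{equation*}
For a scalar, vector or matrix function $F$ let $\av{F}{r,I}=(m_I|F|^r)^{1/r}$, where $|F|$ means the operator norm in the matrix case. Let $M_rF(x)=\sup_{I\ni x}\av{F}{r,I}$ and $M=M_1$, and let $R_*h(x)=\sup_{a>0}|\int_{|x-y|>a}K(x-y)h(y)\,dy|$. Besides the basic facts on Lebesgue differentiation and the a.e.\ existence of principal values, we use the following.
\begin{itemize}
\item[(F1)] $R_*$ is bounded on $L^t$ for $1<t<\infty$, and $M_r$ is bounded on $L^t$ for $1\leq r<t<\infty$ (see \cite[Chapters I and II]{S}).
\item[(F2)] Let $1<r<\infty$, and let $\sigma$ be a positive scalar function with $\av{\sigma}{r,J}\av{1/\sigma}{r',J}\leq\kappa$ for all cubes $J$, so that $\sigma^r\in\mathrm A_r$. Then $\av{\sigma}{r+\delta,J}\leq C\av{\sigma}{r,J}$ for all cubes $J$, where $\delta,C>0$ depend only on $d,r,\kappa$ (see \cite{CF}).
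\end{itemize}

\section{Two weight estimates for the symbol}

We first check that each weight is close to its average in a sufficiently strong sense.

\begin{lemma}\label{Weights}
There is $\delta>0$ such that for every cube $I$,
\begin{equation*}
\av{ww_I^{-1}}{p+\delta,5I}+\av{w_Iw^{-1}}{p'+\delta,5I}\lesssim1,
\end{equation*}
and the same holds with $u$ in place of $w$.
\end{lemma}

\begin{proof}
It is enough to treat $w$. Let $\kappa=[W]_{\mathrm A_p}^{1/p}$, and for a constant invertible matrix $A$ let $\sigma=\|wA^{-1}\|$ and $\tau=\|Aw^{-1}\|$. Both $\sigma(x)/\sigma(y)$ and $\tau(y)/\tau(x)$ are at most $\|w(x)w^{-1}(y)\|$. Hence \eqref{Ap} gives, for every cube $J$,
\begin{equation*}
\av{\sigma}{p,J}\av{1/\sigma}{p',J}\leq\kappa,\qquad \av{\tau}{p',J}\av{1/\tau}{p,J}\leq\kappa .
\end{equation*}
In particular $w\in L^p_{\mathrm{loc}}$, and we may take $A=w_I$. By (F2),
\begin{equation*}
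\av{\sigma}{p+\delta,5I}\lesssim\frac1{\av{1/\sigma}{p',5I}},\qquad \av{\tau}{p'+\delta,5I}\lesssim\frac1{\av{1/\tau}{p,5I}} .
\end{equation*}
So it suffices to show that $\sigma,\tau\lesssim1$ on at least half of $I$.

Put $X=ww_I^{-1}$, so that $\sigma=\|X\|$ and $\tau=\|X^{-1}\|$. The matrix $X$ is similar to $w_I^{-1/2}ww_I^{-1/2}$, so its eigenvalues are positive. Also $m_I\tr X=n$. Since $\tau(y)\leq|I|^{-1}\int_I\|w(x)w^{-1}(y)\|\,dx$, H\"older's inequality and \eqref{Ap} give $m_I\tau\leq\kappa$. By Chebyshev's inequality, $\tr X\leq4n$ and $\tau\leq4\kappa$ both hold on at least half of $I$. As $\det X$ is the product of the singular values of $X$, on that set we have
\begin{equation*}
\sigma\leq(\det X)\,\|X^{-1}\|^{n-1}\leq\Big(\frac{\tr X}n\Big)^n\tau^{n-1}\leq4^n(4\kappa)^{n-1}.\qedhere
\end{equation*}
\end{proof}

We fix this $\delta$ and set $\eta=\delta/2$. The lemma of course remains true with smaller exponents, and with the averages $\av{\cdot}{}$ taken over $I$ instead of $5I$.

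Next comes the stopping time, in which no weights appear. Let $\D(I)$ denote the dyadic subcubes of a cube $I$, including $I$ itself.

\begin{lemma}\label{Stop}
Let $1<r<q<\infty$, let $I_0$ be a cube, and let $H\geq0$ be measurable on $I_0$. Suppose that each $I\in\D(I_0)$ carries a measurable vector or matrix function $F_I$ and nonnegative functions $\rho_I\in L^q(I)$ and $\psi_I\in L^1(I)$ such that
\begin{itemize}
\item[(a)] $|F_I|\leq\rho_I\psi_I$ a.e.\ on $I$,
\item[(b)] $|F_I-F_J|\leq\rho_I\,m_J\psi_I$ a.e.\ on $J$, for every $J\in\D(I)$,
\item[(c)] $\av{\rho_I}{q,I}\,m_I\psi_I\leq H$ a.e.\ on $I$.
\end{itemize}
Then $\|F_{I_0}\|_{L^r(I_0)}\leq C_{d,r,q}\|H\|_{L^r(I_0)}$.
\end{lemma}

\begin{proof}
Let $\J(I)$ consist of the maximal $J\in\D(I)$ with $m_J\psi_I>2m_I\psi_I$, and let $E_I=I\setminus\bigcup\J(I)$. Then $|E_I|\geq|I|/2$. Moreover, $m_J\psi_I\leq2^{d+1}m_I\psi_I$ for $J\in\J(I)$ by maximality, and $\psi_I\leq2m_I\psi_I$ a.e.\ on $E_I$ by Lebesgue differentiation.

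Let $\Sp$ be the smallest family that contains $I_0$ and contains $\J(I)$ whenever it contains $I$. The sets $E_I$, $I\in\Sp$, are disjoint, and the $k$th generation of $\Sp$ has total measure at most $2^{-k}|I_0|$. So for a.e.\ $x\in I_0$ the cubes of $\Sp$ containing $x$ form a finite chain $I_0\supset\dots\supset I_k$, with $x\in E_{I_k}$. Write $F_{I_0}=\sum_{i<k}(F_{I_i}-F_{I_{i+1}})+F_{I_k}$ at $x$, and apply (b) to the differences and (a) to the last term. This gives
\begin{equation*}
|F_{I_0}|\leq2^{d+1}\sum_{I\in\Sp}(m_I\psi_I)\,\rho_I\chi_I\qquad\text{a.e.\ on }I_0 .
\end{equation*}
For $g\geq0$ supported in $I_0$, H\"older's inequality and (c) now yield
\begin{align*}
\int_{I_0}|F_{I_0}|\,g&\leq2^{d+2}\sum_{I\in\Sp}|E_I|\,(m_I\psi_I)\av{\rho_I}{q,I}\av{g}{q',I}\\
&\leq2^{d+2}\int_{I_0}H\,M_{q'}g\leq C_{d,r,q}\|H\|_{L^r(I_0)}\|g\|_{L^{r'}},
\end{align*}
where we used (F1) and $q'<r'$. The lemma follows by duality.
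\end{proof}

The first application is a John--Nirenberg inequality. Versions with the exponents $p$ and $p'$ are in \cite{I,IPT}.

\begin{proposition}\label{JN}
For every cube $I_0$,
\begin{equation*}
\av{w(B-B_{I_0})u_{I_0}^{-1}}{p+\eta,I_0}+\av{w_{I_0}(B-B_{I_0})u^{-1}}{p'+\eta,I_0}\lesssim\|B\|_0 .
\end{equation*}
\end{proposition}

\begin{proof}
We may assume $\|B\|_0<\infty$. For the first term, take $r=p+\eta$, $q=p+\delta$, and
\begin{equation*}
F_I=w(B-B_I)u_{I_0}^{-1},\qquad\rho_I=\|ww_I^{-1}\|,\qquad\psi_I=\|w_I(B-B_I)u_{I_0}^{-1}\| .
\end{equation*}
Then (a) is clear, and (b) follows from
\begin{equation*}
F_I-F_J=ww_I^{-1}\,m_J\big(w_I(B-B_I)u_{I_0}^{-1}\big).
\end{equation*}
Next, $\av{\rho_I}{q,I}\lesssim1$ by Lemma \ref{Weights}, and $m_I\psi_I\leq\|B\|_0\|u_Iu_{I_0}^{-1}\|$. Averaging the identity $u_Iu_{I_0}^{-1}=(u_Iu^{-1})(uu_{I_0}^{-1})$ over $I$ gives
\begin{equation*}
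\|u_Iu_{I_0}^{-1}\|\leq\av{u_Iu^{-1}}{p',I}\av{uu_{I_0}^{-1}}{p,I}\lesssim M_p(\chi_{I_0}uu_{I_0}^{-1})\quad\text{on }I .
\end{equation*}
So (c) holds with $H=C\|B\|_0M_p(\chi_{I_0}uu_{I_0}^{-1})$. Since $p<r<p+\delta$, (F1) and Lemma \ref{Weights} give $\|H\|_{L^r}\lesssim\|B\|_0|I_0|^{1/r}$, and Lemma \ref{Stop} bounds the first term.

The second term is the mirror image. Take $r=p'+\eta$, $q=p'+\delta$, and
\begin{equation*}
F_I=w_{I_0}(B-B_I)u^{-1},\qquad\rho_I=\|u_Iu^{-1}\|,\qquad\psi_I=\|w_{I_0}(B-B_I)u_I^{-1}\| .
\end{equation*}
Conditions (a) and (b) hold as before. Now $m_I\psi_I\leq\|B\|_0\|w_{I_0}w_I^{-1}\|$ and $\|w_{I_0}w_I^{-1}\|\leq\av{w_{I_0}w^{-1}}{p',I}\av{ww_I^{-1}}{p,I}$. So (c) holds with $H=C\|B\|_0M_{p'}(\chi_{I_0}w_{I_0}w^{-1})$, and again $\|H\|_{L^r}\lesssim\|B\|_0|I_0|^{1/r}$.
\end{proof}

\section{Two weight estimates for the commutator}

We begin with sufficiency, for which we recall a standard estimate. If $h\in L^1$, $J$ is a cube of side $\ell$, and $x,z\in J$, then
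\begin{equation}\label{Tail}
|R(\chi_{\Rd\setminus5J}\,h)(x)|\leq R_*h(z)+C_d\,Mh(z).
\end{equation}
Indeed, for $y\notin5J$ we have $|z-y|\geq2\ell$ and $|K(x-y)-K(z-y)|\lesssim\ell|z-y|^{-d-1}$. Summing over dyadic annuli, we see that replacing $x$ by $z$ costs $O(Mh(z))$. The resulting integral differs from $\int_{|z-y|>\ell}K(z-y)h(y)\,dy$ by an integral over a subset of $5J$ on which $|K(z-y)|\lesssim\ell^{-d}$, and this is also $O(Mh(z))$.

\begin{thm}\label{Suff}
If $\|B\|_0<\infty$, then $\|[R,B]\V f\|_{L^p(W)}\lesssim\|B\|_0\|\V f\|_{L^p(U)}$ for every bounded $\V f$ with compact support.
\end{thm}

\begin{proof}
By homogeneity we may assume $\|B\|_0\leq1$ and prove the estimate without the factor $\|B\|_0$. Since $\frac1p+\frac1{p'+\eta}<1$, we can fix $s\in(1,p)$ and $t>1$ with $\frac1t=\frac1s+\frac1{p'+\eta}$.

Let $I_0$ be a cube containing the support of $\V f$. For $I\in\D(I_0)$, write $P=5I$ and define
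\begin{equation*}
F_I=w[R,B](\chi_P\V f),\qquad\V g=\chi_P\,u_P\V f,\qquad\V h=\chi_P\,w_P(B-B_P)\V f .
\end{equation*}
Insert $\V f=u^{-1}(u\V f)$ in $\V g$ and $\V h$. Then H\"older's inequality, Lemma \ref{Weights} and Proposition \ref{JN} give
\begin{equation}\label{gh}
\av{\V g}{t,P}+\av{\V h}{t,P}\lesssim\av{u\V f}{s,P}.
\end{equation}
Constant matrices commute with $R$, so for every measurable $E\subseteq P$,
\begin{equation}\label{Freeze}
w[R,B](\chi_E\V f)=ww_P^{-1}R(\chi_E\V h)-w(B-B_P)u_P^{-1}R(\chi_E\V g).
\end{equation}
Accordingly, we set
\begin{align*}
\rho_I&=\|ww_P^{-1}\|+\|w(B-B_P)u_P^{-1}\|,\\
\psi_I&=R_*\V g+R_*\V h+C_d(M\V g+M\V h),
\end{align*}
and we check the hypotheses of Lemma \ref{Stop} with $r=p$ and $q=p+\eta$.

Condition (a) follows from \eqref{Freeze} with $E=P$. For (b), note that $5J\subseteq P$ when $J\in\D(I)$. Take $E=P\setminus5J$ in \eqref{Freeze}, apply \eqref{Tail} to $\V g$ and $\V h$, and average over $z\in J$. For (c), Lemma \ref{Weights} and Proposition \ref{JN}, both used on $P$, give $\av{\rho_I}{q,I}\lesssim1$. Furthermore, (F1) and \eqref{gh} give
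\begin{equation*}
m_I\psi_I\leq|I|^{-\frac1t}\|\psi_I\|_{L^t}\lesssim\av{\V g}{t,P}+\av{\V h}{t,P}\lesssim M_s(u\V f)\quad\text{on }I .
\end{equation*}
So (c) holds with $H=CM_s(u\V f)$. As $F_{I_0}=w[R,B]\V f$ and $s<p$, we conclude that
\begin{equation*}
\|w[R,B]\V f\|_{L^p(I_0)}\lesssim\|M_s(u\V f)\|_{L^p}\lesssim\|\V f\|_{L^p(U)} .
\end{equation*}
Now let $I_0$ increase to $\Rd$.
\end{proof}

We turn to necessity, which needs only Lemma \ref{Weights}.

\begin{thm}\label{Nec}
Define $\epsilon>0$ by $\frac1{1+\epsilon}=\frac1p+\frac1{p'+\delta}$. If $[R,B]$ is bounded from $L^p(U)$ to $L^p(W)$ with norm $N$, then $\|B\|_\epsilon\lesssim N$.
\end{thm}

\begin{proof}
Fix a cube $I$ of side $\ell$, and let $I'\subseteq5I$ be its translate by $-2\ell$ in the $j$th coordinate direction. For $x\in I$ and $y\in I'$ we have $x_j-y_j\geq\ell$ and $|x-y|\lesssim\ell$, so $K(x-y)\gtrsim|I|^{-1}$.

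Let $b$ be the real or the imaginary part of the $(k,l)$ entry of $w_IBu_I^{-1}$, and let $\alpha$ be a median of $b$ on $I'$. Thus both sets
\begin{equation*}
E_\pm=\{y\in I':\pm(b(y)-\alpha)\geq0\}
\end{equation*}
have measure at least $|I|/2$. Put $\V f_\pm=\chi_{E_\pm}u_I^{-1}\V e_l$, where $\V e_l$ is the $l$th standard basis vector of $\mathbb C^n$. By Lemma \ref{Weights}, $\|\V f_\pm\|_{L^p(U)}\lesssim|I|^{1/p}$.

Since $K$ is real, for a.e.\ $x\in I$ the real (respectively imaginary) part of the $k$th component of $w_I[R,B]\V f_\pm(x)$ equals
\begin{equation*}
\int_{E_\pm}K(x-y)(b(y)-b(x))\,dy .
\end{equation*}
Use $E_+$ if $b(x)\leq\alpha$ and $E_-$ otherwise. Then $b(y)-b(x)$ has constant sign on the chosen set and has modulus at least $|b(x)-\alpha|$ there. Therefore
\begin{equation*}
|b-\alpha|\lesssim\sum_\pm|w_I[R,B]\V f_\pm|\leq\|w_Iw^{-1}\|\sum_\pm|w[R,B]\V f_\pm|\quad\text{a.e.\ on }I .
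\end{equation*}
By H\"older's inequality and Lemma \ref{Weights},
\begin{align*}
\av{b-m_Ib}{1+\epsilon,I}&\leq2\av{b-\alpha}{1+\epsilon,I}\\
&\lesssim\av{w_Iw^{-1}}{p'+\delta,I}\sum_\pm\av{w[R,B]\V f_\pm}{p,I}\lesssim N .
\end{align*}
Summing over the $2n^2$ choices of $b$ gives $\av{w_I(B-B_I)u_I^{-1}}{1+\epsilon,I}\lesssim N$.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{Main}]
H\"older's inequality gives $\|B\|_0\leq\|B\|_\epsilon$ for every $\epsilon>0$. So if $B\in\BMOWU$, then $\|B\|_0<\infty$ and $[R,B]$ is bounded by Theorem \ref{Suff}. Conversely, if $[R,B]$ is bounded, then $B\in\BMOWU$ by Theorem \ref{Nec}. The same two theorems give \eqref{MainEst}.
\end{proof}

We close with two comments on the argument. First, the proof of Theorem \ref{Nec} evaluates the commutator only away from the support of the test function. It therefore also applies if boundedness is assumed only on $C_c^\infty$: one mollifies $\V f_\pm$ and uses dominated convergence and Fatou's lemma. Second, Theorem \ref{Suff} uses only the linearity of $R$, the estimate \eqref{Tail}, and the $L^t$ bound for $R_*$. Replacing $R_*h$ by $|Th|+T_*h$, where $T_*$ is the maximal truncation, gives the same bound for every Calder\'on--Zygmund operator $T$ with a scalar standard kernel. This recovers the upper bound of \cite{IPT} for such operators.

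\begin{thebibliography}{99}

\bibitem{B} S. Bloom, \emph{A commutator theorem and weighted BMO}, Trans. Amer. Math. Soc. \textbf{292} (1985), 103--122.

\bibitem{CG} M. Christ and M. Goldberg, \emph{Vector $A_2$ weights and a Hardy--Littlewood maximal function}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1995--2002.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{DHLWY} X. T. Duong, I. Holmes, J. Li, B. D. Wick and D. Yang, \emph{Two weight commutators in the Dirichlet and Neumann Laplacian settings}, J. Funct. Anal. \textbf{276} (2019); arXiv:1705.06858.

\bibitem{G} M. Goldberg, \emph{Matrix $A_p$ weights via maximal functions}, Pacific J. Math. \textbf{211} (2003), 201--220.

\bibitem{HLW} I. Holmes, M. T. Lacey and B. D. Wick, \emph{Commutators in the two-weight setting}, Math. Ann. \textbf{367} (2017), 51--80.

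\bibitem{H} T. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. \textbf{156} (2021), 351--391.

\bibitem{I} J. Isralowitz, \emph{Boundedness of commutators and $H^1$-BMO duality in the two matrix weighted setting}, Integral Equations Operator Theory \textbf{89} (2017), 257--287; arXiv:1511.02926.

\bibitem{IKP} J. Isralowitz, H.-K. Kwon and S. Pott, \emph{Matrix weighted norm inequalities for commutators and paraproducts with matrix symbols}, J. Lond. Math. Soc. \textbf{96} (2017); arXiv:1507.04032.

\bibitem{IPT} J. Isralowitz, S. Pott and S. Treil, \emph{Commutators in the two scalar and matrix weighted setting}, J. Lond. Math. Soc. \textbf{106} (2022); arXiv:2001.11182.

\bibitem{IRS} J. Isralowitz, I. P. Rivera-R\'ios and F. S\'aez-Rivas, \emph{Convex body domination for the commutator of vector-valued operators with multiple matrix-valued symbols}, arXiv:2603.09628.

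\bibitem{J} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. \textbf{16} (1978), 263--270.

\bibitem{L} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. \textbf{22} (2016), 341--349.

\bibitem{LLO} A. K. Lerner, E. Lorist and S. Ombrosi, \emph{Operator-free sparse domination}, Forum Math. Sigma \textbf{10} (2022); arXiv:2106.16202.

\bibitem{LOR1} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{On pointwise and weighted estimates for commutators of Calder\'on--Zygmund operators}, Adv. Math. \textbf{319} (2017), 153--181.

\bibitem{LOR2} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{Commutators of singular integrals revisited}, Bull. Lond. Math. Soc. \textbf{51} (2019), 107--119.

\bibitem{LLSW} J. Li, C.-W. Liang, C.-Y. Shen and B. D. Wick, \emph{Commutators with two matrix weights}, arXiv:2609.17054.

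\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, St. Petersburg Math. J. \textbf{8} (1997), 721--824.

\bibitem{R} S. Roudenko, \emph{Matrix-weighted Besov spaces}, Trans. Amer. Math. Soc. \textbf{355} (2003), 273--314.

\bibitem{S} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{V} A. Volberg, \emph{Matrix $A_p$ weights via $S$-functions}, J. Amer. Math. Soc. \textbf{10} (1997), 445--466.

\end{thebibliography}

\end{document}
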